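\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,url}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\ee}{\mathfrak e}
\newcommand{\e}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sums}{\sideset{}{^*}\sum}
\renewcommand{\pmod}[1]{\,(\mathrm{mod}\ #1)}

\title[The error term for sums of four polygonal numbers]{The error term for sums of four polygonal numbers and cusp forms of large weight}
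\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bringmann, Jang, Kane, and Tse showed that the number of representations of $n$ as a weighted sum of four polygonal numbers is $\frac1{16}$ of the corresponding number for generalized polygonal numbers, up to an error $O(n^{15/16+\e})$. We lower the exponent to $\frac23$, using the recently proved Riemann hypothesis for Dirichlet $L$-functions, and to $\frac9{13}$ without using it. We also show that the error has exact order $\sqrt{n\log n}$ in mean square. Thus the optimal exponent $\frac12$ holds for almost all $n$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Sums of polygonal numbers are among the oldest objects of additive number theory. For $m\ge3$, the \emph{$m$-gonal numbers} are the values of
\[
p_m(\ell):=\tfrac12\left((m-2)\ell^2-(m-4)\ell\right)
\]
at $\ell\in\N_0$, and the \emph{generalized} $m$-gonal numbers are its values at $\ell\in\Z$. Cauchy proved Fermat's assertion that $m$ summands suffice to represent every positive integer, and Legendre showed that for odd $m$ four suffice for all large integers. We are concerned with the number of representations by four summands. For $\bm\alpha\in\N^4$, let
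\[
r_{m,\bm\alpha}(n):=\#\Big\{\bm\ell\in\N_0^4:\sum_{j=1}^4\alpha_jp_m(\ell_j)=n\Big\},
\]
and let $r^*_{m,\bm\alpha}(n)$ be the same count with $\bm\ell\in\Z^4$. After completing the square, these become special cases of
\begin{align*}
s_{r,M,\bm\alpha,C}(n)&:=\#\left\{\bm x\in\Z^4: Q(\bm x)=n,\ x_j\equiv r\pmod M,\ x_j\ge C\right\},\\
s^*_{r,M,\bm\alpha}(n)&:=\#\left\{\bm x\in\Z^4: Q(\bm x)=n,\ x_j\equiv r\pmod M\right\},
\end{align*}
where $Q(\bm x):=\sum_{j=1}^4\alpha_jx_j^2$, $r,C\in\Z$, and $M\in\N$. The starred functions are Fourier coefficients of modular forms of weight two, so by Deligne's bound \cite{Deligne} they agree with coefficients of Eisenstein series up to $O(n^{1/2+\e})$. The difficulty therefore lies in the difference
\[
E(n):=s_{r,M,\bm\alpha,C}(n)-\frac1{16}s^*_{r,M,\bm\alpha}(n).
\]

Bringmann, Jang, Kane, and Tse \cite[Theorem 1.1]{BJKT} applied Kloosterman's Circle Method to false theta functions and proved that $E(n)\ll n^{15/16+\e}$. This is still the bound used in recent work of Bruda \cite{Bruda}. If the conditions $x_j\ge C$ are replaced by a fixed smooth weight, then the Circle Method with Weil's bound gives the exponent $\frac34$ (see \cite{HB96}). Sharp cutoffs have been studied for the zone $|x_1|\le A\sqrt n$ on the sphere $x_1^2+\dots+x_4^2=n$ with $n$ odd. There Golubeva and Fomenko \cite{GF} obtained the exponent $\frac45$ by means of spherical harmonics, and Fomenko \cite{Fomenko} later reached $\frac{1487}{2000}$.

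Our strongest bound uses the following statement.
\begin{equation}\tag{RH}\label{RH}
\text{If $\chi$ is a primitive quadratic character, then $L(s,\chi)\ne0$ for $\operatorname{Re}(s)>\tfrac12$.}
\end{equation}
This is part of the Riemann hypothesis for Dirichlet $L$-functions, a proof of which, formalized in Lean, was announced by Alp\"oge \cite{Alpoge} in November 2026; see the exposition of Banks \cite{Banks}. We use it as a quoted theorem, and only once. Since it is so recent, we also prove a bound that does not depend on it.

\begin{theorem}\label{thm:main}
Let $\bm\alpha\in\N^4$, $r,C\in\Z$, and $M\in\N$.
\begin{enumerate}
\item[\rm(1)] We have
\[
s_{r,M,\bm\alpha,C}(n)=\frac1{16}s^*_{r,M,\bm\alpha}(n)+O\left(n^{\frac23+\e}\right).
\]
\item[\rm(2)] For $m\ge5$ we have
\[
r_{m,\bm\alpha}(n)=\frac1{16}r^*_{m,\bm\alpha}(n)+O\left(n^{\frac23+\e}\right).
\]
\end{enumerate}
Here \eqref{RH} is used. Independently of \eqref{RH}, both formulas hold with the error term $O(n^{\frac9{13}+\e})$.
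\end{theorem}

It is natural to ask for the true size of the error. If $M\mid2r$, then $E(n)\ll n^{1/2+\e}$ by symmetry. In all other cases we determine its order in mean square.

\begin{theorem}\label{thm:mean}
Let $\bm\alpha\in\N^4$ and let $X$ be sufficiently large.
\begin{enumerate}
\item[\rm(1)] If $M\nmid2r$, then $\sum_{n\le X}E(n)^2\asymp X^2\log X$.
\item[\rm(2)] For $m\ge5$ we have
\[
\sum_{n\le X}\left(r_{m,\bm\alpha}(n)-\frac1{16}r^*_{m,\bm\alpha}(n)\right)^2\asymp X^2\log X.
\]
\end{enumerate}
\end{theorem}

\begin{rem}
Theorem \ref{thm:mean} does not use \eqref{RH}. It shows that the error is $O(n^{1/2+\e})$ for almost all $n$, and that it is not $o(\sqrt{n\log n})$. We expect the bound $O(n^{1/2+\e})$ for every $n$, but we do not prove this. Our argument stops at a sum of Kloosterman sums with moduli near $n^{1/3}$, for which Weil's bound, Deligne's bound, and \eqref{RH} all give the same estimate. The same range is responsible for the term $(mn)^{1/6}$ in the work of Sarnak and Tsimerman \cite{ST} on the Linnik--Selberg conjecture.
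\end{rem}

The explicit formulas of \cite{BJKT} improve accordingly. We record two, with $\sigma(n):=\sum_{d\mid n}d$.

\begin{corollary}\label{cor}
We have
\[
r_{6,(1,1,1,1)}(n)=\frac{\sigma(2n+1)}{16}+O\left(n^{\frac23+\e}\right),\qquad
r_{5,(1,1,1,1)}(n)=\frac{\sigma(6n+1)}{24}+O\left(n^{\frac23+\e}\right).
\]
Independently of \eqref{RH}, the same holds with $\frac9{13}$ in place of $\frac23$.
\end{corollary}

To prove Theorem \ref{thm:main}, we cut each sign function into smooth odd pieces. Each resulting count is a sum of Fourier coefficients of holomorphic cusp forms of varying weight. By Deligne's bound, one value of such a sequence is controlled by its mean square over \emph{all} $n$, which we estimate with Parseval's identity. This suffices if at least two signs are present. If there is only one, then the mean square is too large. We then subtract a model built from a truncated singular series, with the truncation chosen so that the model is again a sum of cusp form coefficients.

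Several ingredients are borrowed. The expansion in spherical harmonics is classical (see \cite{GF}). The treatment of a single sign follows the strategy for the prime geodesic theorem, where Iwaniec \cite{Iwaniec84} and Luo and Sarnak \cite{LS} balanced spectral bounds against Weil's bound, and Bykovskii \cite{Byk} and Soundararajan and Young \cite{SY} treated short intervals with quadratic $L$-functions. In that problem \cite{SY} gives the exponent $\frac23$ under the Lindel\"of hypothesis; see also Acosta Reche \cite{AR}. The sixth-moment argument that replaces \eqref{RH} is modelled on Heath-Brown's refinement \cite{HB99} of the work of Chamizo and Iwaniec \cite{CI} on the sphere problem.

The plan of the paper is as follows. Section \ref{sec:setup} smooths the sign conditions, and Section \ref{sec:Gauss} collects estimates for exponential sums. In Section \ref{sec:cusp} we pass from mean squares to individual coefficients, and in Section \ref{sec:ms} we bound the mean squares. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Theorem \ref{thm:mean} and Corollary \ref{cor} in Section \ref{sec:mean}.

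\section{Sums of squares and smoothed sign conditions}\label{sec:setup}

We write $e(x):=e^{2\pi ix}$, $\widehat f(\xi):=\int_\R f(u)e(-\xi u)du$, and $N:=4M^2\alpha_1\alpha_2\alpha_3\alpha_4$. The number of divisors of $n$ is $\sigma_0(n)$. Sums over $t$ run over integers $t\equiv r\pmod M$, and $\sum^*$ runs over reduced residues. The letters $K$ and $Z$ denote elements of $\{1,2,4,\dots\}$. Implied constants may depend on $\bm\alpha,r,M,C,\e$, and on fixed test functions.

If $x=2(m-2)\ell-(m-4)$, then $x^2=8(m-2)p_m(\ell)+(m-4)^2$. Hence for $M=2(m-2)$ and $r=C=4-m$ we have
\[
r_{m,\bm\alpha}(n)-\frac1{16}r^*_{m,\bm\alpha}(n)=E\Big(8(m-2)n+(m-4)^2\sum_{j=1}^4\alpha_j\Big)\qquad(n\in\N_0),
\]
and $E$ vanishes at all other arguments. Moreover $M\nmid2r$ for $m\ge5$. Thus in both theorems part (2) follows from part (1).

By the divisor bound for binary forms, $Q(\bm x)=n$ has $O(n^{1/2+\e})$ solutions with one coordinate prescribed. If $M\mid2r$, then the solutions with all $|x_j|>|C|$ are permuted by sign changes, so $E(n)\ll n^{1/2+\e}$. We assume from now on that $M\nmid2r$.

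Fix a smooth odd function $\psi:\R\to\R$ with $\psi(u)=\sgn(u)$ for $|u|\ge\frac14$. Then $w(u):=\psi(2u)-\psi(u)$ is odd and supported in $[-\frac14,\frac14]$. Set $w_K(u):=w(Ku)$. We call $\bm f=(f_1,\dots,f_4)$ \emph{admissible} if each $f_j$ is $1$, $\psi$, or some $w_K$, and not all $f_j$ equal $1$. Let $K(\bm f)$ be the largest $K$ for which $w_K$ occurs, with $K(\bm f):=1$ if there is none. Define
\[
a_{\bm f}(n):=\frac1{\sqrt n}\sum_{\substack{Q(\bm x)=n\\ x_j\equiv r\pmod M}}\ \prod_{j=1}^4f_j\left(\sqrt{\frac{\alpha_j}n}\,x_j\right).
\]

\begin{lemma}\label{lem:smooth}
We have
\[
E(n)=\frac{\sqrt n}{16}\sum_{\bm f}a_{\bm f}(n)+O\left(n^{\frac23+\e}\right),
\]
where the sum runs over the $O(n^\e)$ admissible $\bm f$ with $K(\bm f)\le n^{1/3}$.
\end{lemma}
\begin{proof}
If $K_0$ is the least power of two exceeding $n^{1/3}$, then $\psi(u)+\sum_{K\le n^{1/3}}w_K(u)=\psi(K_0u)$. The indicator function of $x_j\ge C$ equals $\frac12(1+\psi(K_0\sqrt{\alpha_j/n}\,x_j))$ unless $x_j\ll n^{1/6}$. There are $O(n^{2/3+\e})$ solutions with such a coordinate. Expanding the product over $j$ gives the claim.
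\end{proof}

\section{Basic facts on Gauss sums and theta sums}\label{sec:Gauss}

\subsection{Gauss sums}
For $k\in\N$, $\gcd(h,k)=1$, and $\ell\in\Z$, let
\[
G_j(h,\ell;k):=\sum_{\substack{t\pmod{kM}\\ t\equiv r\pmod M}}e\left(\frac{\alpha_jht^2}k+\frac{\ell t}{kM}\right),\qquad G(h;k):=\prod_{j=2}^4G_j(h,0;k).
\]
Squaring shows that $G_j(h,\ell;k)\ll\sqrt k$. For a Schwartz function $f$, Poisson summation gives
\begin{equation}\label{eq:Poisson}
\sum_tf(t)\,e\left(\frac{\alpha_jht^2}k\right)=\frac1{kM}\sum_{\ell\in\Z}G_j(h,\ell;k)\widehat f\left(\frac\ell{kM}\right).
\end{equation}
We require the sums
\begin{align*}
\cK(\ell,n;k)&:=\frac1{k^2}\sums_{h\pmod k}\big(G_1(h,\ell;k)-G_1(h,-\ell;k)\big)G(h;k)\,e\left(-\frac{hn}k\right),\\
A_k(d)&:=\frac1{k^3}\sums_{h\pmod k}G(h;k)\,e\left(-\frac{hd}k\right).
\end{align*}
Trivially $\cK(\ell,n;k)\ll k$ and $A_k(d)\ll k^{-1/2}$.

\begin{lemma}\label{lem:Weil}
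For $n\in\N$ we have $\sum_{k\le2Z}\max_\ell|\cK(\ell,n;k)|\ll Z^{3/2}(nZ)^\e$.
\end{lemma}
\begin{proof}
Write $k=k_0k_1$ with $k_0\mid N^\infty$ and $\gcd(k_1,N)=1$. By the Chinese Remainder Theorem, each of the two terms of $\cK$ is a product of a sum modulo $k_0$ and a sum modulo $k_1$. The first factor is $O(k_0)$. In the second we evaluate the four Gauss sums. The four Jacobi symbols in $h$ cancel, leaving up to sign the Kloosterman sum $S(n,\overline{4\alpha_1k_0^2M^2}\,\ell^2;k_1)$. Weil's bound gives $\cK\ll k_0k_1^{1/2+\e}\gcd(n,k_1)^{1/2}$. We sum over $k_1\le2Z/k_0$ and use that $\sum_{k_0\mid N^\infty}k_0^{-1/2}$ converges.
\end{proof}

For $d\in\N$, let $\chi_d$ be the primitive character attached to $\mathbb Q(\sqrt{-\alpha_2\alpha_3\alpha_4d})$. Its conductor divides $Nd$.

\begin{lemma}\label{lem:Ak}
We have $kA_k(d)=\sum_{\delta\mid k}g_d(\delta)\chi_d(k/\delta)$, where $\sum_{\delta\ge1}|g_d(\delta)|\delta^{-1/2-\e}\ll d^\e$.
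\end{lemma}
\begin{proof}
The function $k\mapsto A_k(d)$ is multiplicative, and hence so is the function $g_d$ defined by the identity. If $p\nmid Nd$, then evaluating the Gauss sums gives $A_p(d)=\chi_d(p)/p$ and $A_{p^a}(d)=0$ for $a\ge2$. Thus $g_d(p^2)=-1$ and $g_d(p^a)=0$ for all other $a\ge1$. If $p\mid Nd$, then $g_d(p^a)\ll p^{a/2}$. The series is therefore at most $\zeta(1+2\e)\prod_{p\mid Nd}O(1)\ll d^\e$.
\end{proof}

\subsection{Theta sums}
For a Schwartz function $f$, $H\ge1$, and $x\in\R$, set
\[
S_j(f,H;x):=\sum_tf\left(\frac{\sqrt{\alpha_j}\,t}H\right)e\left(\alpha_jt^2x\right),\qquad I_f(y,\xi):=\int_\R f(u)e\left(yu^2-\xi u\right)du.
\]
The estimates of this subsection are uniform for $f$ in a bounded subset of the Schwartz space. We have
\begin{equation}\label{eq:I}
I_f(y,\xi)\ll(1+|y|)^{-\frac12}\left(1+\frac{|\xi|}{1+|y|}\right)^{-2}.
\end{equation}
This is clear for $|y|\le1$, and then follows for $|y|>1$ from $|I_f(y,\xi)|=|2y|^{-1/2}|I_{\widehat f}(-\frac1{4y},-\frac\xi{2y})|$. Using \eqref{eq:I} for the terms $\ell\ne0$ in \eqref{eq:Poisson}, we obtain
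\begin{equation}\label{eq:Sasym}
S_j\left(f,H;\frac hk+\beta\right)=\frac{HG_j(h,0;k)}{kM\sqrt{\alpha_j}}I_f\left(H^2\beta,0\right)+O\left(\frac{\left(k+kH^2|\beta|\right)^{3/2}}H\right).
\end{equation}

Let $X\ge2$. By Dirichlet's theorem, for each $x$ there is a reduced fraction $\frac hk$ with $k\le\sqrt X$ and $|kx-h|\le X^{-1/2}$. Choose one for which
\[
\Lambda=\Lambda_X(x):=k+X|kx-h|
\]
is minimal. Then $1\le\Lambda\le2\sqrt X$. The set of $x\in[0,1]$ with $\Lambda\le Z$ has measure $O(Z^2/X)$, so
\begin{equation}\label{eq:Lambda}
\int_0^1\frac{dx}\Lambda\ll X^{-\frac12},\qquad\int_0^1\frac{dx}{\Lambda^2}\ll\frac{\log X}X.
\end{equation}

\begin{lemma}\label{lem:S}
We have $S_j(f,\sqrt X;x)\ll\sqrt{X/\Lambda}$. If $f$ is odd and $1\le H\le\sqrt X$, then
\[
S_j(f,H;x)\ll\min\left\{\sqrt H,\frac{\Lambda^{3/2}}H\right\}\le\sqrt\Lambda\ll\sqrt{\frac X\Lambda}.
\]
\end{lemma}
\begin{proof}
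The first claim follows from \eqref{eq:I}, \eqref{eq:Sasym}, and $\Lambda^2\le4X$. For odd $f$ the main term of \eqref{eq:Sasym} vanishes, which gives the bound $\Lambda^{3/2}/H$. Applying \eqref{eq:Sasym} instead to a fraction with $k\le H$ and $|\beta|\le\frac1{kH}$ gives the bound $\sqrt H$.
\end{proof}

\section{Cusp forms of varying weight}\label{sec:cusp}

\subsection{From mean squares to individual coefficients}
For a sequence $\lambda:\N\to\C$, set
\[
\|\lambda\|^2:=\limsup_{X\to\infty}\frac1X\sum_{X<n\le2X}|\lambda(n)|^2.
\]
For $\nu\in\N$, let $\cS_\nu$ be the space of those $\lambda$ for which $f_\lambda(\tau):=\sum_{n\ge1}\lambda(n)n^{\frac{\nu+1}2}e(n\tau)$ is a cusp form of weight $\nu+2$ on $\Gamma_1(N)$. We write $\tau=x+iy\in\HH$. By the Rankin--Selberg method, for $\lambda\in\cS_\nu$ the upper limit is a limit, and
\begin{equation}\label{eq:RS}
\|\lambda\|^2=\frac{(4\pi)^{\nu+2}}{(\nu+1)!\operatorname{vol}(\Gamma_1(N)\backslash\HH)}\int_{\Gamma_1(N)\backslash\HH}|f_\lambda|^2y^\nu\,dx\,dy.
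\end{equation}
If $\lambda\in\cS_\nu$ and $\lambda'\in\cS_{\nu'}$ with $\nu\ne\nu'$, then $\lambda\overline{\lambda'}$ has mean value zero. This follows from the same method, because an Eisenstein series of non-zero weight has no pole in $\operatorname{Re}(s)\ge1$. Hence for finite sums with $\lambda_\nu\in\cS_\nu$ we have
\begin{equation}\label{eq:orth}
\Big\|\sum_\nu\lambda_\nu\Big\|^2=\sum_\nu\|\lambda_\nu\|^2.
\end{equation}

\begin{lemma}\label{lem:oneweight}
Uniformly for $\nu\in\N$, $\lambda\in\cS_\nu$, $X\ge1$, and $n\in\N$, we have
\[
\sum_{n\le X}|\lambda(n)|^2\ll\nu X\|\lambda\|^2,\qquad\lambda(n)\ll\sqrt\nu\,n^\e\|\lambda\|.
\]
\end{lemma}
\begin{proof}
The strip $0\le x<1$, $y>\frac1X$ meets each orbit of $\Gamma_1(N)$ in $O(X)$ points, counted with multiplicity \cite[Lemma 2.10]{IwaniecBook}. The integral of $|f_\lambda|^2y^\nu$ over this strip is
\[
\sum_{n\ge1}|\lambda(n)|^2\int_{n/X}^\infty e^{-4\pi y}y^\nu dy\gg\frac{\nu!}{(4\pi)^{\nu+1}}\sum_{n\le X}|\lambda(n)|^2.
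\]
Together with \eqref{eq:RS}, this gives the first claim.

Let $T_n$ be the $n$-th Hecke operator divided by $n^{(\nu+1)/2}$, so that $\lambda(n)=(T_n\lambda)(1)$. By the first claim with $X=1$, it suffices to show that $T_n$ has operator norm $O(n^\e)$ on $\cS_\nu$. If $p\nmid N$, then $T_{p^a}$ is normal, so its norm is at most $a+1$ by \cite{Deligne}.

If $p\mid N$, then $T_{p^a}=T_p^a$ and $(T_p\lambda)(n)=\lambda(pn)$, so $T_p$ has norm at most $\sqrt p$. By newform theory \cite[Section 4.6]{Miyake}, $\cS_\nu$ is an orthogonal sum of $T_p$-stable subspaces of dimension at most $\sigma_0(N)$, one for each newform of level dividing $N$. On each of them the eigenvalues of $T_p$ are zero or inverse roots of the normalized Euler factor at $p$, and so have modulus at most one. In a suitable orthonormal basis, $T_p$ is thus the sum of a diagonal matrix of norm at most one and a strictly triangular matrix of norm $O(1)$. Any product containing the latter $\sigma_0(N)$ times vanishes. Hence $T_p^a$ has norm $O((a+1)^{\sigma_0(N)})$, and the claim follows by multiplicativity.
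\end{proof}

We say that $\lambda$ has \emph{scale $K$} if $\lambda(n)=\sum_{\nu\ge1}\lambda_\nu(n)$ for all $n$, where $\lambda_\nu\in\cS_\nu$ and
\[
\|\lambda_\nu\|\ll_AK^{11}\left(1+\frac\nu K\right)^{-A}\qquad\text{for every }A>0.
\]
This notion is applied to families of sequences, with implied constants uniform in the family.

\begin{proposition}\label{prop:transfer}
If $\lambda$ has scale $K$, then $\lambda(n)\ll(nK)^\e(K\|\lambda\|+1)$. If $K=1$, then $\lambda(n)\ll n^\e$.
\end{proposition}
\begin{proof}
The second claim is immediate from Lemma \ref{lem:oneweight}. For the first, write $\lambda=\lambda'+\lambda''$, where $\lambda'$ contains the terms with $\nu\le K^{1+\e}$. Since $\sum_{\nu>K^{1+\e}}\sqrt\nu\|\lambda_\nu\|\ll K^{-2}$, Lemma \ref{lem:oneweight} and Minkowski's inequality give $\lambda''(n)\ll n^\e$ and $\|\lambda''\|\ll K^{-2}$. By Lemma \ref{lem:oneweight}, the Cauchy--Schwarz inequality, and \eqref{eq:orth},
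\[
\lambda'(n)\ll n^\e K^{1+\e}\|\lambda'\|\le n^\e K^{1+\e}\left(\|\lambda\|+\|\lambda''\|\right).\qedhere
\]
\end{proof}

\subsection{The theta functions}
Let $B(\bm x,\bm y):=2\sum_j\alpha_jx_jy_j$. The even lattice $\cL:=M\Z^4$ has dual $\cL'=\prod_j\frac1{2\alpha_jM}\Z$. Put $\Delta:=\#(\cL'/\cL)$ and $\bm r:=(r,r,r,r)$. Let $\rho$ be the Weil representation of $\SL_2(\Z)$ on the space with orthonormal basis $\ee_{\bm\mu}$, $\bm\mu\in\cL'/\cL$. We use the following facts from \cite[Section 1.1]{Bruinier}. The representation $\rho$ is unitary and trivial on $\Gamma(N)$, and $T:=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ multiplies $\ee_{\bm\mu}$ by $e(Q(\bm\mu))$, while $-I$ sends $\ee_{\bm\mu}$ to $\ee_{-\bm\mu}$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $c\ne0$, Shintani's formula gives
\begin{equation}\label{eq:Shintani}
\left\langle\rho(\gamma)^{-1}\ee_{\bm\mu},\ee_{\bm r}\right\rangle=-\frac1{c^2\sqrt\Delta}\sum_{\bm x\in(\bm r+\cL)/c\cL}e\left(\frac{-dQ(\bm x)+B(\bm x,\bm\mu)-aQ(\bm\mu)}c\right).
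\end{equation}
Since $Q(\bm r)\in\Z$, the $\ee_{\bm r}$-component of a cusp form for $\rho$ is a cusp form on $\Gamma_1(N)$.

\begin{lemma}\label{lem:ascale}
If $\bm f$ is admissible, then $a_{\bm f}$ has scale $K(\bm f)$.
\end{lemma}
\begin{proof}
Put $K=K(\bm f)$. On the unit sphere in $\R^4$, expand $\prod_jf_j(u_j)=\sum_\nu P_\nu(\bm u)$, where $P_\nu$ is a homogeneous harmonic polynomial of degree $\nu$. Since some $f_j$ is odd, $P_0=0$. Let $m_\nu$ be the maximum of $|P_\nu|$ on the sphere. It is at most $\nu+1$ times the $L^2$-norm of $P_\nu$ for the probability measure. Applying powers of the spherical Laplacian therefore gives $m_\nu\ll_A\nu(1+\nu/K)^{-A}$.

The series
\[
\Theta_\nu(\tau):=\sum_{\bm x\in\cL'}P_\nu\left(\sqrt{\alpha_1}x_1,\dots,\sqrt{\alpha_4}x_4\right)e(Q(\bm x)\tau)\,\ee_{\bm x}
\]
is a cusp form of weight $\nu+2$ for $\rho$ (see \cite[Theorem 4.1]{Borcherds}). If its $\ee_{\bm r}$-component is $f_{\lambda_\nu}$, then $a_{\bm f}=\sum_\nu\lambda_\nu$. The coefficients of $\Theta_\nu$ of index $\eta\in\frac1N\N$ are $O(m_\nu\eta^{2+\nu/2})$. Integrating over $|x|\le\frac12$, $y\ge\frac12$, we find that
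\[
\int_{\SL_2(\Z)\backslash\HH}|\Theta_\nu|^2y^\nu dx\,dy\ll m_\nu^2\sum_\eta\eta^3\int_{\eta/2}^\infty e^{-4\pi y}y^\nu dy\ll m_\nu^2\frac{(\nu+4)!}{(4\pi)^\nu}.
\]
By \eqref{eq:RS}, $\|\lambda_\nu\|\ll\nu^{3/2}m_\nu$.
\end{proof}

\subsection{The Poincar\'e series}
Let $J_\nu$ denote the Bessel function. Note that $|J_{\nu+1}(x)|\le\min\{1,x^2\}$ for $\nu\ge1$ and $x\in\R$.

\begin{lemma}\label{lem:Poincare}
For $\ell\in\N$ and odd $\nu\in\N$, the sequence
\[
\lambda_{\ell,\nu}(n):=\sum_{k\ge1}\frac{\cK(\ell,n;k)}kJ_{\nu+1}\left(\frac{2\pi\ell\sqrt n}{kM\sqrt{\alpha_1}}\right)
\]
lies in $\cS_\nu$, and $\|\lambda_{\ell,\nu}\|\ll\ell$.
\end{lemma}
\begin{proof}
Let $\bm\mu:=(\frac\ell{2\alpha_1M},0,0,0)$ and $\eta:=Q(\bm\mu)=\frac{\ell^2}{4\alpha_1M^2}$. The series
\[
\mathcal P(\tau):=\sum_{\gamma\in\langle T\rangle\backslash\SL_2(\Z)}(c\tau+d)^{-\nu-2}e(\eta\gamma\tau)\rho(\gamma)^{-1}\ee_{\bm\mu}
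\]
converges absolutely and is a cusp form for $\rho$. Since $M\nmid r$, the terms with $c=0$ do not contribute to its $\ee_{\bm r}$-component. We group the terms $(c,d)=\pm(k,-h)$ and use \eqref{eq:Shintani} and $\gamma\tau=\frac ac-\frac1{c(c\tau+d)}$. As $\nu$ is odd, this component equals
\[
-\frac1{\sqrt\Delta}\sum_{k\ge1}\sum_{\substack{h\in\Z\\\gcd(h,k)=1}}\frac{\big(G_1(h,\ell;k)-G_1(h,-\ell;k)\big)G(h;k)}{k^2(k\tau-h)^{\nu+2}}\,e\left(\frac{-\eta}{k(k\tau-h)}\right).
\]
We insert the classical expansion (see \cite[Section 14.2]{IK})
\[
\sum_{h\equiv h_0\pmod k}\frac{e\big(\frac{-\eta}{k(k\tau-h)}\big)}{(k\tau-h)^{\nu+2}}=\frac{2\pi}{i^{\nu+2}k}\sum_{n\ge1}\left(\frac n\eta\right)^{\frac{\nu+1}2}J_{\nu+1}\left(\frac{4\pi\sqrt{\eta n}}k\right)e\left(n\tau-\frac{nh_0}k\right).
\]
The component becomes $2\pi i^{-\nu}\Delta^{-1/2}\eta^{-(\nu+1)/2}f_{\lambda_{\ell,\nu}}$, so $\lambda_{\ell,\nu}\in\cS_\nu$.

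By unfolding, the integral of $|\mathcal P|^2y^\nu$ over $\SL_2(\Z)\backslash\HH$ is $2\,\nu!\,(4\pi\eta)^{-\nu-1}$ times the coefficient of $e(\eta\tau)\ee_{\bm\mu}$ in $\mathcal P$. We expand the $\ee_{\bm\mu}$-component in the same way and bound the matrix entries of $\rho$ by one. This shows that the coefficient is $\ll1+\sum_k|J_{\nu+1}(4\pi\eta/k)|\ll\ell^2$. The norm bound now follows from \eqref{eq:RS}.
\end{proof}

\section{Bounding the mean squares}\label{sec:ms}

Our weights depend on $\sqrt n$. To remove this dependence, we note that if $D(n,\xi)$ is continuously differentiable in $\xi$, then the fundamental theorem of calculus gives
\begin{equation}\label{eq:Sobolev}
\sum_{X<n\le2X}\left|D\left(n,\sqrt n\right)\right|^2\ll\int_{\sqrt X}^{\sqrt{2X}}\sum_{X<n\le2X}\left(|D(n,\xi)|^2+|\xi\partial_\xi D(n,\xi)|^2\right)\frac{d\xi}\xi.
\end{equation}
Fix an even $\omega\in C_c^\infty(\R)$ that equals one on $[-1,1]$. Since we let $X\to\infty$, it is important that no factor $X^\e$ is lost in this section.

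\subsection{At least two signs}

\begin{proposition}\label{prop:two}
If $\bm f$ is admissible, $K=K(\bm f)$, and at least two of the $f_j$ are odd, then $\|a_{\bm f}\|^2\ll K^{-1}$.
\end{proposition}
\begin{proof}
Write $\omega(u)f_j(u)=g_j(K_ju)$, where $g_j\in\{\omega,\omega\psi,w\}$ and $K_j=1$ unless $g_j=w$. Let $D(n,\xi)$ be the $n$-th Fourier coefficient of $\prod_jS_j(g_j,\xi/K_j;x)$. Then $D(n,\sqrt n)=\sqrt n\,a_{\bm f}(n)$.

For $\xi\ge2K$ we apply Lemma \ref{lem:S} with $\xi^2$ in place of $X$. We bound an odd factor with $K_j=K$ by $\sqrt{\xi/K}$, a second odd factor by $\sqrt\Lambda$, and each of the other two by $\xi/\sqrt\Lambda$. By Parseval's identity and \eqref{eq:Lambda},
\[
\sum_n|D(n,\xi)|^2\ll\frac{\xi^5}K\int_0^1\frac{dx}\Lambda\ll\frac{\xi^4}K.
\]
The operator $\xi\partial_\xi$ produces four terms, in each of which one $g_j(u)$ is replaced by $-ug_j'(u)$. This preserves parity, so the same bound holds. The claim follows from \eqref{eq:Sobolev}.
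\end{proof}

\subsection{Sums of three squares}
Let $R(d)$ be the number of solutions of $\alpha_2x_2^2+\alpha_3x_3^2+\alpha_4x_4^2=d$ with all $x_j\equiv r\pmod M$. Fix a smooth even function $\phi$, supported in $|v|\le(4M\sqrt{\alpha_1})^{-1}$, with $\int\phi(v)dv=1$ and $\int v^a\phi(v)dv=0$ for $1\le a\le9$. Set $V:=1-\widehat\phi$. Then $1-V$ is a Schwartz function, and
\begin{equation}\label{eq:V}
z^aV^{(a)}(z)\ll_a\min\left\{1,z^{10}\right\}\qquad(z>0,\ a\in\N_0).
\end{equation}
For $P>0$ we approximate $R(d)$ by
\[
R_P(d):=c_0\sqrt d\sum_{k\ge1}V\left(\frac Pk\right)A_k(d),\qquad c_0:=\frac{2\pi}{M^3\sqrt{\alpha_2\alpha_3\alpha_4}}.
\]

\begin{lemma}\label{lem:ternary}
For $X\ge2$ and $1\le P\le\sqrt X$ we have
\[
\sum_{1\le d\le X}\left(|R(d)-R_P(d)|^2+|P\partial_PR_P(d)|^2\right)\ll\frac{X^2}P.
\]
\end{lemma}
\begin{proof}
Set
\[
\Phi(x):=\prod_{j=2}^4S_j\left(\omega,\sqrt X;x\right),\qquad
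\Phi^*(x):=\frac{c_0X^{3/2}}{2\pi}\sum_{k\le\sqrt X}\sum_{\substack{h\in\Z\\\gcd(h,k)=1}}\frac{G(h;k)}{k^3}I_\omega\left(X\Big(x-\frac hk\Big),0\right)^3.
\]
For $1\le d\le X$, the $d$-th Fourier coefficient of $\Phi$ is $R(d)$. In polar coordinates, $I_\omega(y,0)^3=\int_0^\infty\varpi(v)e(yv)dv$, where $\varpi$ is continuous, has compact support, and equals $2\pi\sqrt v$ on $[0,1]$. By Fourier inversion, the $d$-th coefficient of $\Phi^*$ is $c_0\sqrt d\sum_{k\le\sqrt X}A_k(d)$.

We claim that $\Phi-\Phi^*\ll X^{3/4}$. Let $\frac hk$ be the fraction defining $\Lambda_X(x)$. By \eqref{eq:Sasym}, its term in $\Phi^*(x)$ differs from $\Phi(x)$ by $O(\frac X\Lambda\cdot\frac{\Lambda^{3/2}}{\sqrt X})=O(X^{3/4})$. By \eqref{eq:I}, any other fraction $\frac{h'}{k'}$ contributes $O((X/\Lambda')^{3/2})$, where $\Lambda':=k'+X|k'x-h'|$. We have
\[
1\le|hk'-h'k|\le k'|kx-h|+k|k'x-h'|\le\frac{\Lambda'}{\sqrt X}.
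\]
The pairs with $\Lambda'\le Z\sqrt X$ are primitive lattice points in the parallelogram $0\le k'\le\sqrt X$, $|k'x-h'|\le Z/\sqrt X$, which has area $2Z$. Ordered by slope, consecutive ones span with the origin non-overlapping triangles of area at least $\frac12$. So there are $O(Z)$ of them, and the other fractions contribute $\ll\sum_ZZ(\sqrt X/Z)^{3/2}\ll X^{3/4}$. This proves the claim, and Bessel's inequality gives
\[
\sum_{1\le d\le X}\Big|R(d)-c_0\sqrt d\sum_{k\le\sqrt X}A_k(d)\Big|^2\ll X^{\frac32}\le\frac{X^2}P.
\]

It remains to show that $\sum_{d\le X}|\sum_k\beta_kA_k(d)|^2\ll X/P$ for $\beta_k=\mathbf 1_{k\le\sqrt X}-V(\frac Pk)$ and for $\beta_k=\frac PkV'(\frac Pk)$. In both cases $\beta_k\ll\min\{k/P,1,\sqrt X/k\}$. We apply the additive large sieve \cite[Theorem 7.11]{IK} to each range $Z\le k<2Z$, using $k^{-3}G(h;k)\ll k^{-3/2}$. The square root of the sum in question is then
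\[
\ll\sum_Z\left(\frac{X+Z^2}Z\right)^{\frac12}\min\left\{\frac ZP,1,\frac{\sqrt X}Z\right\}\ll\sqrt{\frac XP}.\qedhere
\]
\end{proof}

\subsection{One sign}
Write $a_K:=a_{(w_K,1,1,1)}$, and for $Y\ge1$ define its model $b_{K,Y}$ by replacing $R$ with $R_{\sqrt n/Y}$:
\begin{align*}
a_K(n)&=\frac1{\sqrt n}\sum_tw_K\left(\sqrt{\frac{\alpha_1}n}\,t\right)R\left(n-\alpha_1t^2\right),\\
b_{K,Y}(n)&:=\frac1{\sqrt n}\sum_tw_K\left(\sqrt{\frac{\alpha_1}n}\,t\right)R_{\sqrt n/Y}\left(n-\alpha_1t^2\right).
\end{align*}

\begin{proposition}\label{prop:one}
We have $\|a_K-b_{K,Y}\|^2\ll Y/K$.
\end{proposition}
\begin{proof}
Let $X$ be large in terms of $K$ and $Y$. We apply \eqref{eq:Sobolev} to
\[
D(n,\xi):=\sum_tw_K\left(\frac{\sqrt{\alpha_1}\,t}\xi\right)\left(R-R_{\xi/Y}\right)\left(n-\alpha_1t^2\right).
\]
Only arguments $1\le n-\alpha_1t^2\le2X$ occur. Since $D$ is a convolution, Parseval's identity and Lemmas \ref{lem:S} and \ref{lem:ternary} give
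\[
\sum_{X<n\le2X}|D(n,\xi)|^2\le\sup_x\left|S_1\left(w,\frac\xi K;x\right)\right|^2\sum_{1\le d\le2X}\left|R(d)-R_{\xi/Y}(d)\right|^2\ll\frac\xi K\cdot\frac{X^2Y}\xi.
\]
The operator $\xi\partial_\xi$ replaces either $w(u)$ by the odd function $-uw'(u)$, or $R-R_P$ by $-P\partial_PR_P$. Both terms satisfy the same bound.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Rewriting $b_{K,Y}(n)$}
Put $F(u):=w_K(u)\sqrt{1-u^2}$, extended by zero. This function is smooth, odd, and supported in $|u|\le\frac1{4K}$, and $F^{(a)}\ll_aK^a$. By definition and \eqref{eq:Poisson},
\begin{equation}\label{eq:b}
b_{K,Y}(n)=c_0\sum_{k\ge1}V\left(\frac{\sqrt n}{Yk}\right)\sum_tF\left(\sqrt{\frac{\alpha_1}n}\,t\right)A_k\left(n-\alpha_1t^2\right)
\end{equation}
and
\begin{equation}\label{eq:dual}
\sum_tF\left(\sqrt{\frac{\alpha_1}n}\,t\right)A_k\left(n-\alpha_1t^2\right)=\sum_{\ell\ge1}\frac{\cK(\ell,n;k)}{k\ell}\,\xi_{\ell,k}\widehat F(\xi_{\ell,k}),\qquad\xi_{\ell,k}:=\frac{\ell\sqrt n}{kM\sqrt{\alpha_1}}.
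\end{equation}

\begin{proposition}\label{prop:bscale}
The sequence $b_{K,Y}$ has scale $K$, uniformly for $Y\ge1$.
\end{proposition}
\begin{proof}
Let $\delta_\ell:=\frac{M\sqrt{\alpha_1}}{\ell Y}$ and $F_\ell(u):=F(u)-\int F(u-\delta_\ell v)\phi(v)dv$. This function is independent of $n$ and $k$, and
\[
\widehat{F_\ell}(\xi_{\ell,k})=V(\delta_\ell\xi_{\ell,k})\widehat F(\xi_{\ell,k})=V\left(\frac{\sqrt n}{Yk}\right)\widehat F(\xi_{\ell,k}).
\]
Moreover $F_\ell$ is odd and supported in $[-\frac12,\frac12]$. Taylor's theorem and the vanishing moments of $\phi$ give $F_\ell^{(a)}\ll_aK^{a+10}\ell^{-10}$. Hence for $0\le\theta\le\pi$ we have
\[
F_\ell(\cos\theta)=\sum_{\nu\ge1\text{ odd}}c_{\ell,\nu}\sin((\nu+1)\theta),\qquad c_{\ell,\nu}\ll_A\frac{K^{10}}{\ell^{10}}\left(1+\frac\nu K\right)^{-A}.
\]
Bessel's integral gives
\[
\xi\int_0^\pi\sin((\nu+1)\theta)\,e(-\xi\cos\theta)\sin\theta\,d\theta=\frac{\nu+1}{2i^\nu}J_{\nu+1}(2\pi\xi).
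\]
Inserting this into \eqref{eq:b} and \eqref{eq:dual}, where all sums converge absolutely, we obtain
\[
b_{K,Y}=\sum_{\nu\ge1\text{ odd}}\frac{c_0(\nu+1)}{2i^\nu}\sum_{\ell\ge1}\frac{c_{\ell,\nu}}\ell\lambda_{\ell,\nu}.
\]
By Lemma \ref{lem:Poincare}, the sum over $\ell$ converges in the finite-dimensional space $\cS_\nu$, and the $\nu$-th term has norm $\ll_AK^{10}\nu(1+\nu/K)^{-A}$.
\end{proof}

\subsection{Bounding $b_{K,Y}(n)$}
We use two estimates for quadratic characters. First, \eqref{RH} implies the Lindel\"of bound $L(\frac12+iy,\chi)\ll(D(1+|y|))^\e$ for $\chi$ of conductor $D$ (see \cite[Corollary 5.20]{IK}). Second, Heath-Brown's large sieve \cite[Corollary 3]{HB95} states that
\begin{equation}\label{eq:HB}
\sum_\chi\Big|\sum_{v\le y}\beta_v\chi(v)\Big|^2\ll(Dy)^\e(D+y)\,y\max_v|\beta_v|^2,
\end{equation}
where $\chi$ runs over the primitive quadratic characters of conductor at most $D$.

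\begin{proposition}\label{prop:bbound}
Let $1\le K,Y\le\sqrt n$, and put $H:=\sqrt n/K$ and $P:=\sqrt n/Y$.
\begin{enumerate}
\item[\rm(1)] We have $b_{K,Y}(n)\ll n^\e P^{1/2}$.
\item[\rm(2)] Using \eqref{RH}, we have $b_{K,Y}(n)\ll n^\e H^{1/2}$.
\item[\rm(3)] We have $b_{K,Y}(n)\ll n^\e(n^{1/6}+H^{5/6})$.
\end{enumerate}
\end{proposition}
\begin{proof}
We insert a smooth dyadic partition of unity into the sum over $k$ in \eqref{eq:b}. By \eqref{eq:V}, this gives
\begin{equation}\label{eq:dyadic}
b_{K,Y}(n)=\sum_Z\min\left\{1,\frac PZ\right\}^{10}b_Z,\qquad b_Z:=\frac1Z\sum_tF\left(\sqrt{\frac{\alpha_1}n}\,t\right)\sum_kU_Z\left(\frac kZ\right)kA_k(d_t).
\end{equation}
Here $d_t:=n-\alpha_1t^2\asymp n$, and $U_Z$ is smooth and supported in $[\frac12,2]$ with $U_Z^{(a)}\ll_a1$. Only $O(H)$ values of $t$ occur.

(1) Since $\widehat F(\xi)\ll K^{-1}(1+|\xi|/K)^{-2}$, comparison with an integral gives $\sum_{\ell\ge1}\xi_{1,k}|\widehat F(\ell\xi_{1,k})|\ll1$. By \eqref{eq:dual} and Lemma \ref{lem:Weil},
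\begin{equation}\label{eq:bWeil}
b_Z\ll(nZ)^\e Z^{\frac12}.
\end{equation}
Inserting this into \eqref{eq:dyadic} proves (1).

(2) Set
\[
\mathcal C(\chi,y):=\frac1{\sqrt y}\sum_{v\ge1}\chi(v)U_Z\left(\frac vy\right),\qquad\mathcal M(\chi):=\max_{\frac12\le y\le Z}|\mathcal C(\chi,y)|.
\]
By Lemma \ref{lem:Ak}, the sum over $k$ in $b_Z$ equals $\sum_{\delta\le2Z}g_{d_t}(\delta)\sqrt{Z/\delta}\,\mathcal C(\chi_{d_t},Z/\delta)$. Hence
\begin{equation}\label{eq:bM}
b_Z\ll(nZ)^\e Z^{-\frac12}\sum_t\mathcal M(\chi_{d_t}).
\end{equation}
Mellin inversion and the Lindel\"of bound give $\mathcal M(\chi_{d_t})\ll n^\e$. Together with \eqref{eq:bWeil}, we obtain $b_Z\ll(nZ)^\e\min\{Z^{1/2},HZ^{-1/2}\}\le(nZ)^\e H^{1/2}$. This proves (2).

(3) We may assume that $Z\ge n^{1/3}$, since \eqref{eq:bWeil} handles smaller $Z$. Let $\chi$ run over the primitive quadratic characters of conductor at most $Nn$. Applying \eqref{eq:HB} to $\mathcal C(\chi,y)^3$ gives, for $\frac12\le y\le Z$,
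\[
\sum_\chi|\mathcal C(\chi,y)|^6\ll(nZ)^\e\left(n+y^3\right)\ll(nZ)^\e Z^3.
\]
The same holds for $y\partial_y\mathcal C$, which is a sum of the same shape. As $\mathcal C(\chi,\frac12)=0$, we have $\mathcal M^6\le6\int_{1/2}^Z|\mathcal C|^5|y\partial_y\mathcal C|\frac{dy}y$. H\"older's inequality thus yields $\sum_\chi\mathcal M(\chi)^6\ll(nZ)^\e Z^3$.

The character $\chi_{d_t}$ determines the squarefree part $d_0$ of $d_t$. The equation $\alpha_1t^2+d_0v^2=n$ has $O(n^\e)$ solutions, uniformly in $d_0\ge1$, so each character arises from $O(n^\e)$ values of $t$. By \eqref{eq:bM} and H\"older's inequality, $b_Z\ll(nZ)^\e H^{5/6}$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:smooth}, it suffices to consider admissible $\bm f$ with $K=K(\bm f)\le n^{1/3}$. We must show that $a_{\bm f}(n)\ll n^{1/6+\e}$ using \eqref{RH}, and that $a_{\bm f}(n)\ll n^{5/26+\e}$ without it.

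If $K=1$, or if at least two $f_j$ are odd, then Lemma \ref{lem:ascale} and Propositions \ref{prop:transfer} and \ref{prop:two} give $a_{\bm f}(n)\ll n^\e\sqrt K\le n^{1/6+\e}$.

Otherwise $a_{\bm f}=a_K$ after renumbering the variables. By Lemma \ref{lem:ascale} and Proposition \ref{prop:bscale}, $a_K-b_{K,Y}$ has scale $K$. Propositions \ref{prop:transfer} and \ref{prop:one} therefore give
\[
a_K(n)=b_{K,Y}(n)+O\left(n^\e\sqrt{KY}\right).
\]
This is uniform in $Y\ge1$, so we may now choose $Y$ in terms of $n$.

If $K\le n^{1/6}$, then we take $Y=n^{1/6}$ and use Proposition \ref{prop:bbound} (1) with $P=n^{1/3}$. If $K>n^{1/6}$, then we take $Y=1$ and use Proposition \ref{prop:bbound} (2) with $H<n^{1/3}$. In both cases $a_K(n)\ll n^{1/6+\e}$.

Without \eqref{RH}, we argue as follows. If $K\le n^{7/26}$, then we take $Y=n^{3/26}$ and use Proposition \ref{prop:bbound} (1) with $P=n^{5/13}$. If $K>n^{7/26}$, then we take $Y=1$ and use Proposition \ref{prop:bbound} (3) with $H<n^{3/13}$. In both cases $a_K(n)\ll n^{5/26+\e}$, and $\frac12+\frac5{26}=\frac9{13}$.
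\end{proof}

\section{Proof of Theorem \ref{thm:mean} and Corollary \ref{cor}}\label{sec:mean}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
As in \cite{BJKT}, we split each partial theta function into a theta function and a false theta function. For $X\ge2$, set
\[
\vartheta_j(x):=\sum_te^{-\frac{\alpha_jt^2}X}e\left(\alpha_jt^2x\right),\qquad\widetilde\vartheta_j(x):=\sum_t\left(2\cdot\mathbf 1_{t\ge C}-1\right)e^{-\frac{\alpha_jt^2}X}e\left(\alpha_jt^2x\right).
\]
Then
\begin{equation}\label{eq:gen}
\cE(x):=16\sum_{n\ge0}E(n)e^{-\frac nX}e(nx)=\prod_{j=1}^4\left(\vartheta_j+\widetilde\vartheta_j\right)-\prod_{j=1}^4\vartheta_j.
\end{equation}

We begin with the upper bound. Let $g(u):=e^{-u^2}$ and $g_K(u):=w(u)g(u/K)$. The $g_K$ are odd and form a bounded subset of the Schwartz space. Replacing $2\cdot\mathbf 1_{t\ge C}-1$ by $\sgn(t)$ and decomposing as in Lemma \ref{lem:smooth}, we get
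\[
\widetilde\vartheta_j(x)=S_j\left(\psi g,\sqrt X;x\right)+\sum_{K\le\sqrt X}S_j\left(g_K,\frac{\sqrt X}K;x\right)+O(1).
\]
Summing the bound $\min\{\sqrt H,\Lambda^{3/2}/H\}$ of Lemma \ref{lem:S} over $H=\sqrt X/K$ gives $\widetilde\vartheta_j\ll\sqrt\Lambda$. The same lemma gives $\vartheta_j\ll\sqrt{X/\Lambda}$. Hence $\cE\ll X^{3/2}/\Lambda$. By Parseval's identity and \eqref{eq:Lambda},
\begin{equation}\label{eq:upper}
\sum_{n\ge0}E(n)^2e^{-\frac{2n}X}\ll X^2\log X.
\end{equation}
This proves the upper bound.

For the lower bound, number the variables so that $\alpha_1=\max_j\alpha_j$. Let $k\le X^{1/4}$ with $k\equiv1\pmod N$, and let $\gcd(h,k)=1$. Then $|G_j(h,0;k)|=\sqrt k$, and completing the square gives
\[
G_j(h,\ell;k)=e\left(\frac{\ell r}M\right)e\left(-\frac{\overline{4\alpha_jM^2h}\,\ell^2}k\right)G_j(h,0;k),
\]
where the bar denotes the inverse modulo $k$. By \eqref{eq:Sasym},
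\[
\vartheta_j\left(\frac hk\right)=\frac{\sqrt{\pi X}\,G_j(h,0;k)}{kM\sqrt{\alpha_j}}+O(1).
\]
Next we apply \eqref{eq:Poisson} to $f(u):=\psi(u)e^{-\alpha_ju^2/X}$, noting that $\psi=\sgn$ on $\Z$. Since $f''-\psi''$ has $L^1$-norm $O(X^{-1/2})$, we have $\widehat f(\xi)=\frac{\widehat{\psi'}(\xi)}{2\pi i\xi}+O(X^{-1/2}\xi^{-2})$ for $\xi\ne0$, while $\widehat f(0)=0$. Hence
\[
\widetilde\vartheta_j\left(\frac hk\right)=G_j(h,0;k)\sum_{\ell\ge1}\beta_\ell\,e\left(-\frac{\overline{4\alpha_jM^2h}\,\ell^2}k\right)+O(1),\qquad\beta_\ell:=\frac{\sin(\frac{2\pi\ell r}M)}{\pi\ell}\,\widehat{\psi'}\left(\frac\ell{kM}\right).
\]
We also have $\widetilde\vartheta_j(\frac hk)\ll\sqrt k$, so the terms of \eqref{eq:gen} with two or more false theta functions are $O(X)$. Thus, for a constant $c_1>0$,
\begin{equation}\label{eq:atcusp}
\left|\cE\left(\frac hk\right)\right|=\frac{X^{3/2}}k\left(c_1|\Psi(h)|+O\left(k^{-\frac12}\right)\right),\qquad\Psi(h):=\sum_{j=1}^4\sqrt{\alpha_j}\sum_{\ell\ge1}\beta_\ell\,e\left(-\frac{\overline{4\alpha_jM^2h}\,\ell^2}k\right).
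\end{equation}

To see that $\Psi$ is not small on average, we isolate one frequency. With the Ramanujan sum $\mathfrak c_k$, we have
\[
\sums_{h\pmod k}\Psi(h)\,e\left(\frac{\overline{4\alpha_1M^2h}}k\right)=\sum_{j=1}^4\sqrt{\alpha_j}\sum_{\ell\ge1}\beta_\ell\,\mathfrak c_k\left(\alpha_1\ell^2-\alpha_j\right).
\]
The argument $\alpha_1\ell^2-\alpha_j$ vanishes only if $\ell=1$ and $\alpha_j=\alpha_1$. Each such term equals $\sqrt{\alpha_1}\beta_1\varphi(k)$, where $\varphi$ is Euler's function. Since $M\nmid2r$ and $\widehat{\psi'}(0)=2$, we have $|\beta_1|\gg1$ for large $k$.

In the other terms we use $|\mathfrak c_k(v)|\le\sum_{\delta\mid\gcd(k,v)}\delta$. If $\delta\mid k$ divides $\alpha_1\ell^2-\alpha_j>0$, then $\ell\gg\sqrt\delta$ and $\ell$ lies in one of at most $\sigma_0(\delta)$ classes modulo $\delta$. By the decay of $\widehat{\psi'}$, these terms contribute
\[
\ll\sum_{\delta\mid k}\delta\sigma_0(\delta)\left(\frac1{\sqrt\delta}+\frac{\log(2k)}\delta\right)\ll k^{\frac12+\e}.
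\]
The Cauchy--Schwarz inequality now gives $\sum_h^*|\Psi(h)|^2\gg\varphi(k)$ once $k$ exceeds a constant $k_0$. By \eqref{eq:atcusp},
\[
\sum_{k\le X^{1/4}}\ \sums_{h\pmod k}\left|\cE\left(\frac hk\right)\right|^2\gg X^3\sum_{\substack{k_0<k\le X^{1/4}\\k\equiv1\pmod N}}\frac{\varphi(k)}{k^2}\gg X^3\log X.
\]

On the other hand, we may split the series \eqref{eq:gen} into blocks of length $X$ and apply the additive large sieve to each. By Minkowski's inequality, the left-hand side is then $\ll X\sum_nE(n)^2e^{-n/X}$. Hence $\sum_nE(n)^2e^{-n/X}\gg X^2\log X$. By \eqref{eq:upper} with $4X$ in place of $X$, the terms with $n>AX$ contribute $O(e^{-A/2}X^2\log X)$. Taking $A$ to be a large constant gives $\sum_{n\le AX}E(n)^2\gg X^2\log X$, which is the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
It is shown in \cite[Section 7]{BJKT} that
\[
r^*_{6,(1,1,1,1)}(n)=\sigma(2n+1),\qquad r^*_{5,(1,1,1,1)}(n)=\frac23\sigma(6n+1)+O\left(n^{\frac12+\e}\right).
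\]
The claim follows from Theorem \ref{thm:main} (2).
\end{proof}

\end{document}
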